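\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title[Stability for two time-dependent coefficients]{A short proof of stability for two time-dependent coefficients of the wave equation from the Dirichlet-to-Neumann map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellassoued and Ben A\"{\i}cha showed that the Dirichlet-to-Neumann map of a wave equation determines a time-dependent velocity field with logarithmic stability, and a time-dependent potential with doubly logarithmic stability. We derive both estimates from one inequality, obtained by applying the energy estimate and Green's formula to two explicit functions. The three lines theorem then finishes the proof. Both exponents come out equal to one, and neither the hypothesis on the divergence of the field nor the additional Sobolev bound is needed. The same argument covers the two larger sets of data considered by these authors.
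\end{abstract}
\maketitle

\section{Introduction and main results}\label{S1}

Fix a bounded domain $\Omega\subset\R^n$, $n\geq2$, with smooth boundary and outer unit normal $\nu$, and a time $T>0$. Write $Q=\Omega\times(0,T)$ and $\Sigma=\p\Omega\times(0,T)$. A real velocity field $V$ and a real potential $p$ on $Q$ define the operator
$$\cL_{V,p}=\p_t^2-\Delta+V(x,t)\cdot\nabla+p(x,t)$$
and the mixed problem
\begin{equation}\label{ibvp}
\begin{cases}
\cL_{V,p}u=0&\text{in }Q,\\
u(\cdot,0)=u_0,\quad \p_tu(\cdot,0)=u_1&\text{in }\Omega,\\
u=f&\text{on }\Sigma.
\end{cases}
\end{equation}
Let $\mathscr H^1_0(\Sigma)=\{f\in H^1(\Sigma):f(\cdot,0)=0\}$. Solving \eqref{ibvp} with $u_0=u_1=0$ gives the Dirichlet-to-Neumann (DN) map
$$\Lambda_{V,p}:\mathscr H^1_0(\Sigma)\to L^2(\Sigma),\qquad f\mapsto\p_\nu u .$$
The question is how stably $\Lambda_{V,p}$ determines $V$ and $p$. It was answered by Bellassoued and Ben A\"{\i}cha in \cite[Theorem 1.1]{BB}, and our purpose is to give a simpler proof of that theorem.

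Rakesh and Symes \cite{RS} used geometrical optics to recover a time-independent potential. For time-dependent potentials, uniqueness through the light-ray transform goes back to Stefanov \cite{St}, Ramm and Sj\"ostrand \cite{RSj}, and Ramm and Rakesh \cite{RR}. Logarithmic stability for this transform is due to Begmatov \cite{Be}. Stability for the wave equation was obtained by Ben A\"{\i}cha \cite{BA} and Kian \cite{Ki} for a potential, and in \cite{BB17} for a damping coefficient and a potential.

Time-dependent vector potentials were recovered up to a gauge by Salazar \cite{Sa13,Sa14}, and from partial data by Krishnan and Vashisth \cite{KV} and Senapati \cite{Se}. Stefanov and Yang \cite{SY} recovered their light-ray transforms stably on Lorentzian manifolds. The instability of the light-ray transform has recently been quantified in \cite{BMO}.

We keep the notation of \cite{BB}. Let $r>0$ satisfy $\Omega\subseteq B(0,r/2)$, and put
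$$\mathcal I_r^\sharp=\Big\{(x,t)\in Q:|x|<t-\frac r2\Big\},\qquad
\mathcal I_r^*=\Big\{(x,t)\in\mathcal I_r^\sharp:|x|<T-\frac r2-t\Big\}.$$
For $M>0$, let $\mathcal S(M)$ be the set of real pairs $(V,p)$ with
$$\|V\|_{W^{3,\infty}(Q)}+\|p\|_{W^{1,\infty}(Q)}\leq M .$$

\begin{theorem}\label{T1}
Let $(V_1,p_1),(V_2,p_2)\in\mathcal S(M)$ coincide in $Q\setminus\mathcal I_r^*$, and suppose that $\|\Lambda_{V_1,p_1}-\Lambda_{V_2,p_2}\|\leq\eps$, where $0<\eps<1$. Then
\begin{equation}\label{estV}
\|V_1-V_2\|_{L^\infty(Q)}\leq C\,|\log\eps|^{-1}.
\end{equation}
If $\eps<1/e$, which is the range where $\log|\log\eps|$ is positive, then also
\begin{equation}\label{estp}
\|p_1-p_2\|_{L^\infty(Q)}\leq C\,\big(\log|\log\eps|\big)^{-1}.
\end{equation}
The constant $C$ depends only on $M$ and on the fixed cylinder $Q$.
\end{theorem}

This contains \cite[Theorem 1.1]{BB}, where the exponents are unspecified positive numbers. That theorem also assumes an $H^\alpha$ bound with $\alpha>n/2+1$ and the equality $\operatorname{div}_xV_1=\operatorname{div}_xV_2$. The usual gauge obstruction is absent here: conjugation by $e^{\eta(x,t)}$ creates a term $2\p_t\eta\,\p_t$, which $\cL_{V,p}$ does not have.

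With more data the region grows. Let $\mathcal K=L^2(\Sigma)\times H^1(\Omega)\times L^2(\Omega)$. Still with $u_0=u_1=0$, define
$$\mathcal R_{V,p}:\mathscr H^1_0(\Sigma)\to\mathcal K,\qquad f\mapsto\big(\p_\nu u,u(\cdot,T),\p_tu(\cdot,T)\big).$$

\begin{theorem}\label{T2}
The conclusions of Theorem \ref{T1} hold for pairs in $\mathcal S(M)$ that coincide in $Q\setminus\mathcal I_r^\sharp$ and satisfy $\|\mathcal R_{V_1,p_1}-\mathcal R_{V_2,p_2}\|\leq\eps$.
\end{theorem}

Finally, let $\Gamma_{V,p}$ be the map with the same output, defined on all triples $(f,u_0,u_1)\in H^1(\Sigma)\times H^1(\Omega)\times L^2(\Omega)$ with $f(\cdot,0)=u_0|_{\p\Omega}$.

\begin{theorem}\label{T3}
The conclusions of Theorem \ref{T1} hold for all pairs in $\mathcal S(M)$ that satisfy $\|\Gamma_{V_1,p_1}-\Gamma_{V_2,p_2}\|\leq\eps$.
\end{theorem}

These two variants correspond to \cite[Theorems 1.2 and 1.3]{BB}. The latter statement lists only the $H^\alpha$ bound, but the constants in its proof involve the norms defining $\mathcal S(M)$. We therefore work in $\mathcal S(M)$ and claim nothing under the $H^\alpha$ bound alone.

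The proof in \cite{BB} passes to a magnetic operator and builds exact forward and adjoint geometrical optics solutions with decaying remainders. It then concentrates them on single rays, recovers the curl by a multidimensional propagation of smallness theorem, and concludes by Sobolev interpolation and a div--curl estimate. None of these steps occurs below, for the following reasons.
\begin{itemize}
\item We insert approximate solutions directly into Green's formula. The error is bilinear in their residuals, so the ordinary energy estimate is enough.
\item For the field, the frequency can be sent to infinity, and a suitable weight produces the Fourier transform exactly. Two mirror-image directions then give the field itself rather than its curl.
\item The missing Fourier modes are reached along one complex curve, by the three lines theorem.
\end{itemize}
Apart from textbook analysis, the only input is the solvability of the direct problem, recalled in Section \ref{S2}.

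Several ideas are borrowed. From \cite{BB} and its predecessors we retain the plane phases, the transport amplitudes and their integration along rays, the continuation out of a spacelike cone, and the order of recovery. Placing a Fourier exponential in the amplitude is standard; see for instance \cite{KV}. So is bounding a leading amplitude by the norm of the DN map at high frequency; see \cite{SY}. Errors that are products of two residuals are familiar from adjoint error correction in numerical analysis \cite{PG}. Continuation in one complex variable, by harmonic measure, was used for light rays in \cite{Be,Sa14}.

Section \ref{S2} contains two preliminary lemmas. Theorem \ref{T1} is proved in Section \ref{S3}. Sections \ref{S4} and \ref{S5} give the changes needed for Theorems \ref{T2} and \ref{T3}.

\section{Reduction of the problem}\label{S2}

From now on $V=V_1-V_2$ and $p=p_1-p_2$, both extended by zero outside $Q$. We write
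$$\cL_j=\cL_{V_j,p_j},\qquad \cL_j^*v=\p_t^2v-\Delta v-\operatorname{div}_x(V_jv)+p_jv .$$
The norms of $L^\infty(Q)$ and $W^{k,\infty}(Q)$ are denoted by $\|\cdot\|_\infty$ and $\|\cdot\|_{k,\infty}$. Constants depend only on $Q$ and $M$ unless otherwise stated. We allow complex data, which does not change the operator norms.

We use the classical theory of the direct problem \cite{LLT}. For $F\in L^2(Q)$, the equation $\cL_jw=F$ with zero initial and Dirichlet data has a unique solution $w\in C([0,T];H^1_0(\Omega))\cap C^1([0,T];L^2(\Omega))$. It satisfies $\p_\nu w\in L^2(\Sigma)$, the energy estimate
\begin{equation}\label{energy}
\|w\|_{\mathrm e}:=\sup_{0\leq t\leq T}\|w(\cdot,t)\|_{H^1(\Omega)}\leq C\|F\|_{L^2(Q)},
\end{equation}
and, for $v\in C^2(\overline Q)$, Green's formula
\begin{equation}\label{green}
\int_QFv=\int_Qw\,\cL_j^*v-\int_\Sigma v\,\p_\nu w+\int_\Omega(v\,\p_tw-w\,\p_tv)(x,T)\,dx .
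\end{equation}

In the first lemma, $U$ and $v$ need not solve any equation.

\begin{lemma}\label{Lid}
Let $U,v\in C^2(\overline Q)$. Let $w_j$ solve $\cL_jw_j=\cL_jU$ with zero initial and Dirichlet data, and put $u=w_2-w_1$. Then $u$ is the difference of the solutions of \eqref{ibvp} for $\cL_1$ and $\cL_2$ that have the same initial and Dirichlet data as $U$. Moreover,
\begin{equation}\label{id}
\int_Q(V\cdot\nabla U+pU)\,v=\int_\Sigma v\,\p_\nu u+J+\int_Qw_1\,\cL_1^*v-\int_Qw_2\,\cL_2^*v,
\end{equation}
where $J=\int_\Omega(u\,\p_tv-v\,\p_tu)(x,T)\,dx$.
\end{lemma}

\begin{proof}
The two solutions are $U-w_1$ and $U-w_2$. To get \eqref{id}, subtract \eqref{green} for $w_2$ from \eqref{green} for $w_1$.
\end{proof}

The second lemma reduces the theorems to bounds for the Fourier transform $\widehat F(\xi,\tau)=\int F(x,t)e^{-i(x\cdot\xi+t\tau)}dx\,dt$ on the open cone
$$E=\big\{(\xi,\tau)\in\R^n\times\R:\ |\xi|/4<\tau<|\xi|/2\big\}.$$

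\begin{lemma}\label{Lcone}
Let $F$ vanish outside $Q$, with $\|F\|_{1,\infty}\leq K$. Suppose that $0<\delta<1$ and $|\widehat F(\zeta)|\leq K\delta(1+|\zeta|)^3$ for all $\zeta\in E$. Then $\|F\|_\infty\leq C|\log\delta|^{-1}$, where $C$ depends only on $Q$ and $K$.
\end{lemma}

\begin{proof}
Fix $\zeta_0$ such that the closed unit ball centred at $\zeta_0$ lies in $E$. For $R\geq1$ and $\zeta\in\R^{n+1}$ with $|\zeta|\leq R$, consider the entire function
$$H(z)=\widehat F\big(\zeta+R(2-\cos z)\zeta_0\big).$$
If $z$ is real, then $\lambda=R(2-\cos z)\in[R,3R]$ and $\zeta+\lambda\zeta_0=\lambda(\zeta_0+\zeta/\lambda)\in E$, so $|H(z)|\leq CR^3\delta$. Let $\beta>0$ satisfy $\cosh\beta=2$. On the strip $0\leq\operatorname{Im}z\leq2\beta$ the cosine is bounded, so $|H(z)|\leq Ce^{CR}$ there, because $Q$ is bounded. The three lines theorem gives
\begin{equation}\label{ball}
|\widehat F(\zeta)|=|H(i\beta)|\leq Ce^{CR}\delta^{1/2},\qquad|\zeta|\leq R .
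\end{equation}

Fix a Schwartz function $\rho\geq0$ on $\R^{n+1}$ with $\rho(0)>0$ and $\widehat\rho$ supported in the unit ball. One can take $\rho=|\widehat\eta|^2$, with $\eta\geq0$ a bump function of small support. Put $\rho_R=R^{n+1}\rho(R\,\cdot)$. Fourier inversion and \eqref{ball} give $|F*\rho_R|\leq Ce^{C_0R}\delta^{1/2}$ for some $C_0>0$.

Since $Q$ is a bounded Lipschitz domain, we have $|F(P)-F(P')|\leq C|P-P'|$ and $|Q\cap B(P,s)|\geq s^{n+1}/C$ for $P,P'\in Q$ and $0<s\leq1$. The second property gives $\int_Q\rho_R(P-P')\,dP'\geq c>0$, uniformly in $P\in Q$ and $R\geq1$. Hence
$$c|F(P)|\leq|F*\rho_R(P)|+\int_Q\rho_R(P-P')\,|F(P)-F(P')|\,dP'\leq Ce^{C_0R}\delta^{1/2}+\frac CR .$$
If $|\log\delta|\geq4C_0$, take $R=|\log\delta|/(4C_0)$ and use $\delta^{1/4}\leq4/|\log\delta|$. Otherwise the bound $\|F\|_\infty\leq K$ suffices.
\end{proof}

\section{Determination of the coefficients from boundary observations}\label{S3}

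In this section the hypotheses of Theorem \ref{T1} are in force.

\subsection{Approximate geometrical optics solutions}
For $\omega\in\mathbb S^{n-1}$ put
$$\phi=t+x\cdot\omega,\qquad D=\omega\cdot\nabla,\qquad X=\p_t-D .$$
Then $D\phi=1$, and $X$ annihilates every function of $x+t\omega$, in particular $\phi$.

Extend $V_1$ to a real field $\widetilde V_1$ of norm at most $C$ in $W^{3,\infty}(\R^{n+1})$, as one may for any Lipschitz domain \cite[Chapter VI]{Ste}. Set
$$a(x,t)=\exp\Big(-\frac12\int_0^t\omega\cdot\widetilde V_1(x+(t-s)\omega,s)\,ds\Big).$$
Then
\begin{equation}\label{transport}
(2X+\omega\cdot V_1)a=0\ \text{ in }Q,\qquad\|a\|_{3,\infty}+\|1/a\|_{3,\infty}\leq C .
\end{equation}

Fix a smooth nondecreasing function $\theta$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $\sigma\geq1$ define
\begin{equation}\label{cutoff}
\chi(s)=\theta\big(\sigma(s-r/2)\big)\,\theta\big(\sigma(T-r/2-s)\big),
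\end{equation}
and put $\psi(s)=\chi(s)e^{i\sigma s}$ and $\Psi(s)=\int_0^s\overline\psi$. We have
\begin{equation}\label{profile}
|\psi|\leq1,\qquad|\psi'|\leq C\sigma,\qquad|\Psi|\leq4/\sigma .
\end{equation}
The last bound follows by integration by parts, since $\int|\chi'|\leq2$. Below, $\psi$, $\psi'$ and $\Psi$ are always evaluated at $\phi$.

Both stability estimates will come from the next inequality.

\begin{lemma}\label{Lkey}
For all $\omega\in\mathbb S^{n-1}$, $\sigma\geq1$ and $g\in W^{3,\infty}(Q)$,
\begin{equation}\label{key}
\Big|\int_Q(i\sigma\,\omega\cdot V+p)\,g\Big|\leq C\sigma\eps\|g\|_\infty+CN\cE,
\end{equation}
where
$$N=1+\sigma\|V\|_\infty,\qquad\cE=\|(2X+\omega\cdot V)g\|_{L^2(Q)}+\sigma^{-1}\|g\|_{3,\infty}.$$
\end{lemma}

\begin{proof}
Put $b=g/a$ and apply Lemma \ref{Lid} to $U=\psi a$ and $v=\overline\psi b$. We go through the terms of \eqref{id}.

\smallskip
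\emph{The left-hand side.} The integrand is
$$\big(\psi'\overline\psi\,\omega\cdot V+|\psi|^2p\big)g+|\psi|^2(V\cdot\nabla a)\,b,$$
and it vanishes outside $\mathcal I_r^*$. On $\mathcal I_r^*$ we have $r/2<\phi<T-r/2$. Thus $\psi'\overline\psi=i\sigma$ and $|\psi|=1$ there, except on a set of measure at most $2|\Omega|/\sigma$. By \eqref{profile}, the left-hand side differs from $\int_Q(i\sigma\,\omega\cdot V+p)g$ by at most
$$C\big(\|V\|_\infty+\sigma^{-1}\big)\|g\|_\infty\leq CN\cE .$$

\smallskip
\emph{The boundary terms.} We have $\phi<r/2$ on $\Omega\times\{0\}$ and $\phi>T-r/2$ on $\Omega\times\{T\}$. So $U$ has zero initial data, and $J=0$. Consequently $\p_\nu u=(\Lambda_{V_1,p_1}-\Lambda_{V_2,p_2})(U|_\Sigma)$. Since $\|U\|_{C^1(\overline Q)}\leq C\sigma$,
\begin{equation}\label{lateral}
\Big|\int_\Sigma v\,\p_\nu u\Big|\leq C\sigma\eps\|g\|_\infty .
\end{equation}

\smallskip
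\emph{The interior terms.} The phase $\phi$ is characteristic, so $\psi''$ drops out of the two residuals:
$$\cL_jU=\psi'\,(2X+\omega\cdot V_j)a+\psi\,\cL_ja,\qquad
\cL_j^*v=\overline{\psi'}\,h_j+\overline\psi\,\cL_j^*b,$$
where $h_j=(2X-\omega\cdot V_j)b$. By \eqref{transport}, the coefficient of $\psi'$ is $0$ for $j=1$ and $-(\omega\cdot V)a$ for $j=2$. Hence \eqref{energy} gives
\begin{equation}\label{w}
\|w_1\|_{\mathrm e}\leq C,\qquad\|w_2\|_{\mathrm e}\leq CN .
\end{equation}
Again by \eqref{transport}, $h_2=a^{-1}(2X+\omega\cdot V)g$ and $h_1=h_2-(\omega\cdot V)b$. Therefore
\begin{equation}\label{h}
\|h_1\|_{L^2(Q)}\leq CN\cE,\qquad\|h_2\|_{L^2(Q)}\leq C\cE .
\end{equation}
Put $k_j=\cL_j^*b-Dh_j$. Then $\|k_j\|_{1,\infty}\leq C\|g\|_{3,\infty}$ and
$$\cL_j^*v=D(\overline\psi h_j)+k_j\,D\Psi .$$
As $w_j$ vanishes on $\Sigma$, integration by parts in $x$ and \eqref{profile} yield
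$$\Big|\int_Qw_j\,\cL_j^*v\Big|=\Big|\int_Q\overline\psi h_j\,Dw_j+\int_Q\Psi\,D(k_jw_j)\Big|\leq C\|w_j\|_{\mathrm e}\big(\|h_j\|_{L^2(Q)}+\cE\big).$$
By \eqref{w} and \eqref{h}, this is at most $CN\cE$ for both values of $j$.
\end{proof}

\subsection{Stability for the velocity field}\label{SV}

\begin{lemma}\label{LV}
For all $\omega\in\mathbb S^{n-1}$ and $\xi\in\R^n$, we have $|\omega\cdot\widehat V(\xi,\omega\cdot\xi)|\leq C\eps$.
\end{lemma}

\begin{proof}
Divide \eqref{key} by $\sigma$ and let $\sigma\to\infty$. For every smooth $g$ we get
\begin{equation}\label{limit}
\Big|\int_Q(\omega\cdot V)\,g\Big|\leq C\eps\|g\|_{L^\infty(\R^{n+1})}+C\|(2X+\omega\cdot V)g\|_{L^2(Q)} .
\end{equation}
This remains true whenever $g$ and $Xg$ belong to $L^\infty(\R^{n+1})$. Indeed, mollification commutes with $X$, does not increase the supremum norm, and converges in $L^2(Q)$.

In the coordinates $(y,t)$ with $y=x+t\omega$, the field $X$ becomes $\p_t$. Put
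$$G(y,t)=\frac12\int_0^t\omega\cdot V(y-s\omega,s)\,ds,\qquad
g=e^{-iy\cdot\xi}\,\kappa\big(G(y,T)\big)\,e^{-G(y,t)},$$
where $\kappa(s)=s/(1-e^{-s})$ and $\kappa(0)=1$. The function $G$ is real, $|G|\leq C$, and $\kappa$ is continuous on $\R$. So $|g|\leq C$, uniformly in $\omega$ and $\xi$. Also $2Xg=-(\omega\cdot V)g$, so the right-hand side of \eqref{limit} is at most $C\eps$. On the left, integrating first in $t$,
\begin{align*}
\int_Q(\omega\cdot V)\,g&=2\int_{\R^n}e^{-iy\cdot\xi}\,\kappa\big(G(y,T)\big)\big(1-e^{-G(y,T)}\big)\,dy\\
&=2\int_{\R^n}e^{-iy\cdot\xi}\,G(y,T)\,dy=\omega\cdot\widehat V(\xi,\omega\cdot\xi).\qedhere
\end{align*}
\end{proof}

Let $(\xi,\tau)\in E$ and $c=\tau/|\xi|\in(1/4,1/2)$. For any unit vector $e$ orthogonal to $\xi$, the two unit vectors
$$\omega_\pm=c\,\frac{\xi}{|\xi|}\pm\sqrt{1-c^2}\;e$$
satisfy $\omega_\pm\cdot\xi=\tau$. Such an $e$ exists because $n\geq2$. Lemma \ref{LV} gives $|\omega_\pm\cdot\widehat V(\xi,\tau)|\leq C\eps$. The sum of these two scalar products controls the component of $\widehat V(\xi,\tau)$ along $\xi$, and their difference controls the component along $e$. Thus $|\widehat V|\leq C\eps$ on $E$. Applying Lemma \ref{Lcone} with $\delta=\eps$ to each component of $V$ proves \eqref{estV}.

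\subsection{Stability for the electric potential}\label{Sp}
Let $\eps<1/e$ and choose $\sigma=|\log\eps|>1$. Then $\sigma\eps=\sigma e^{-\sigma}\leq1/\sigma$. By \eqref{estV} we have $\|V\|_\infty\leq C/\sigma$, and so $N\leq C$.

Take $g=e^{-i\xi\cdot(x+t\omega)}$ in \eqref{key}. Since $Xg=0$, we have $\cE\leq C\sigma^{-1}(1+|\xi|)^3$. With Lemma \ref{LV}, this gives
$$|\widehat p(\xi,\omega\cdot\xi)|\leq\sigma\,|\omega\cdot\widehat V(\xi,\omega\cdot\xi)|+C\sigma\eps+CN\cE\leq C\sigma^{-1}(1+|\xi|)^3 .$$
We have just seen that every point of $E$ has the form $(\xi,\omega\cdot\xi)$. Lemma \ref{Lcone} with $\delta=1/\sigma$ therefore gives $\|p\|_\infty\leq C/\log\sigma$. This is \eqref{estp}, and Theorem \ref{T1} is proved.\qed

\section{Determination of the coefficients from boundary observations and final data}\label{S4}

We prove Theorem \ref{T2}. Subsections \ref{SV} and \ref{Sp} use the measurements and the support condition only through \eqref{key}. It is therefore enough to check Lemma \ref{Lkey} under the new hypotheses.

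Replace \eqref{cutoff} by $\chi(s)=\theta(\sigma(s-r/2))$. The bounds \eqref{profile} persist, and $\phi>r/2$ on $\mathcal I_r^\sharp$. So the left-hand side and the interior terms of \eqref{id} are treated as before. The function $U$ still has zero initial data, whence
\begin{equation}\label{data}
\big\|\big(\p_\nu u,u(\cdot,T),\p_tu(\cdot,T)\big)\big\|_{\mathcal K}\leq C\sigma\eps .
\end{equation}
This gives \eqref{lateral}, and only $J$ remains. Write $\p_tv=Dv+Xv=Dv+(Xb)\,D\Psi$. Since $u(\cdot,T)\in H^1_0(\Omega)$, integration by parts gives
$$J=-\int_{\Omega\times\{T\}}v\,(Du+\p_tu)-\int_{\Omega\times\{T\}}\Psi\,D(u\,Xb).$$
By \eqref{data}, the first integral is bounded by $C\sigma\eps\|g\|_\infty$. By \eqref{profile} and \eqref{w}, the second is bounded by $C\sigma^{-1}\|w_2-w_1\|_{\mathrm e}\|g\|_{3,\infty}\leq CN\cE$. Hence \eqref{key} holds.\qed

\section{Determination of the coefficients by varying the initial conditions}\label{S5}

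For Theorem \ref{T3}, take $\chi=1$. The bounds \eqref{profile} still hold. Now $\psi'\overline\psi=i\sigma$ and $|\psi|=1$ everywhere, so the left-hand side of \eqref{id} is estimated with no condition on the supports of $V$ and $p$. The triple $(U|_\Sigma,U(\cdot,0),\p_tU(\cdot,0))$ is an admissible input for $\Gamma_{V_j,p_j}$, of norm at most $C\sigma$. Thus \eqref{data} holds, and the argument of Section \ref{S4} gives \eqref{key}. Subsections \ref{SV} and \ref{Sp} complete the proof.\qed

\end{document}
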